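\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\first}{\triangleleft}
\newcommand{\last}{\triangleright}
\newcommand{\chain}[3]{{}^{#1}[#2]^{#3}}
\newcommand{\Sle}{\widehat{\Sigma}^*_{\le}}
\newcommand{\Sge}{\widehat{\Sigma}^*_{\ge}}
\newcommand{\run}{\rightsquigarrow^*}

\title{A Short Proof of the Myhill--Nerode Theorem\\ for Operator Precedence Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Operator precedence languages (OPLs) go beyond the visibly pushdown languages without losing Boolean closure or decidable inclusion. Henzinger, Kebis, Mazzocchi, and Sara\c{c} attached a syntactic congruence to each language over an operator precedence alphabet, and showed that its index is finite if and only if the language is an OPL. We give a short, self-contained proof of this theorem, for the same congruence and the same alphabets. In one direction, we cut a run into four pieces and exchange two of them. In the other, an automaton repeatedly replaces factors of its input by fixed representatives. Neither direction needs determinization or any monotonicity property of the congruence.
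\end{abstract}

\section{Introduction}

Pushdown automata become much easier to analyze when the input alone decides how the stack moves. In visibly pushdown automata, each letter has its own stack operation~\cite{AM04}. Floyd's precedence relations~\cite{Flo63} give a more flexible rule, in which the operation is chosen by comparing the next letter with the letter on top of the stack. The resulting operator precedence automata (OPAs)~\cite{LMPP15} accept the operator precedence languages (OPLs), which properly include the visibly pushdown languages~\cite{CM12}.

Henzinger, Kebis, Mazzocchi, and Sara\c{c}~\cite{HKMS23} proved a Myhill--Nerode theorem for this class: $L$ is an OPL if and only if a certain equivalence $\equiv_L$ on words has finite index. The difficulty is that $\equiv_L$ compares arbitrary words, including those that cut across the parse tree, but tests them only in certain contexts. It is therefore not evident that a word carries only finitely much relevant information, nor that an automaton can compute with the classes.

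The proof in~\cite{HKMS23} has several stages. It bounds the index of an auxiliary chain equivalence by classifying words into profiles, and shows that $\equiv_L$ is preserved by suitable contexts (chain-monotonicity). It then derives a structural congruence from three families of functions on an automaton, and compares it with $\equiv_L$ in four cases. For the converse, it builds an automaton on pairs of classes, establishes four invariants, checks that each kind of transition is well defined, and proves correctness by a further induction on runs.

In this paper, one elementary lemma about the stack is followed by one lemma for each direction. Two observations account for the savings.
\begin{itemize}
\item In the contexts tested by $\equiv_L$, a factor $x$ matters during only two intervals of a run: while it is read, and while the cells it left on the stack are removed. Recording the endpoints of both intervals in one finite relation allows us to exchange factors by cutting and pasting. This needs no case distinction, works for nondeterministic automata, and covers the chain equivalence as well.
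\item The automaton for the converse can compute with fixed representative \emph{words} instead of classes. Its transitions are then well defined from the outset. Each replacement of a word by its representative is an instance of the definition of $\equiv_L$, so chain-monotonicity is never needed.
\end{itemize}

\paragraph{Overview.}
Section~2 recalls the definitions and translates them into statements about the stack. Section~3 states the theorem, and Subsections~3.1 and~3.2 treat its two directions. Section~4 concludes. The appendix contains the full proofs of the three lemmas. No result from the literature is used in them.

\paragraph{Related Work.}
The theorem, the relation $\equiv_L$, and the idea of an automaton whose states are pairs of classes come from~\cite{HKMS23}. We know of no other proof of the theorem. That paper also develops an antichain algorithm, which we do not revisit. The earlier characterization of visibly pushdown languages by congruences is due to Alur, Kumar, Madhusudan, and Viswanathan~\cite{AKMV05}.

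The correspondence between chains and runs in Lemma~\ref{lem:parser}(1) is standard: our excursions are essentially the \emph{supports} of Lonati, Mandrioli, Panella, and Pradella~\cite{LMPP15}. Our summaries adapt the state-pair summaries of~\cite{AM04}, and the way we exchange pieces of runs follows the classical crossing arguments~\cite{She59,Hen65}.

Recently, Pradella~\cite{Pra26} characterized OPLs by tree automata and studied a congruence on trees, which is a different relation from $\equiv_L$. His translation from tree automata to OPAs has the same pattern of transitions as our automaton in Subsection~3.2, and is also verified by induction on chains. It starts from a given finite tree recognizer. What we add is that the pattern works directly on arbitrary representatives of $\equiv_L$.

\section{Operator Precedence Languages}

\subsection{Precedence Relations and Chains}

Let $\Sigma$ be a finite alphabet and $\Sigma_\eps=\Sigma\cup\{\eps\}$. The first and last letters of a word $w$ are written $w^\first$ and $w^\last$; both are $\eps$ when $w$ is empty. An \emph{operator precedence alphabet} $\widehat\Sigma$ assigns to each pair $(a,b)\in\Sigma^2$ exactly one of the relations $a\lessdot b$, $a\doteq b$, $a\gtrdot b$. In addition, $\eps\lessdot a$ and $a\gtrdot\eps$ for all $a\in\Sigma$. We fix $\widehat\Sigma$ throughout. The relation $\doteq$ may have cycles.

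\begin{definition}[chain]
Let $a,b\in\Sigma_\eps$. A word $w$ \emph{fits between} $a$ and $b$ if $w=\eps$ or, inductively,
\begin{equation}\label{eq:chain}
w=w_0a_1w_1\cdots a_nw_n
\qquad\text{with}\qquad
a=a_0\lessdot a_1\doteq\cdots\doteq a_n\gtrdot a_{n+1}=b,
\end{equation}
where $n\ge1$, $a_1,\dots,a_n\in\Sigma$, and each $w_i$ fits between $a_i$ and $a_{i+1}$. We write $\chain{u}{w}{v}$ if $w$ is nonempty and fits between $u^\last$ and $v^\first$. In the usual terminology, $w$ is then the body of a \emph{chain} with boundaries $u^\last$ and $v^\first$.
\end{definition}

\begin{definition}[collapsed form]
A \emph{deletion} turns $xyz$ into $xz$, provided that $x,z\ne\eps$ and $\chain{x}{y}{z}$. The \emph{collapsed form} $\lambda(w)$ results from applying deletions to $w$ for as long as possible. (Our arguments work for any order of deletions.) We write $w\in\Sle$ if $\lambda(w)$ has no two consecutive letters $c,d$ with $c\gtrdot d$, and $w\in\Sge$ if it has none with $c\lessdot d$.
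\end{definition}

\subsection{Automata and Their Stacks}

All OPAs over $\widehat\Sigma$ move their stacks like one deterministic machine without states, which we call the \emph{parser}. Each cell of its stack holds a letter, except for the bottom cell $\bot$, which holds $\eps$. Let the top cell hold $a$, and let $b$ be the next input letter, with $b=\eps$ at the end of the input. The parser halts if $a=b=\eps$. Otherwise it makes one of three moves:
\begin{itemize}
\item if $a\lessdot b$, it consumes $b$ and \emph{pushes} a new cell holding $b$;
\item if $a\doteq b$, it consumes $b$ and \emph{shifts} the top cell, overwriting $a$ by $b$;
\item if $a\gtrdot b$, it consumes nothing and \emph{pops} the top cell.
\end{itemize}

\begin{definition}[operator precedence automaton]
An \emph{OPA} $\A=(Q,I,F,\Delta)$ adds a finite set $Q$ of states to the parser, with initial states $I\subseteq Q$ and final states $F\subseteq Q$. Its cells other than $\bot$ range over $\Gamma=\Sigma\times Q$: a push saves the current state in the new cell, and shifts keep the saved state. In state $p$, with next letter $b\in\Sigma_\eps$ and top cell $\gamma\in\Gamma\cup\{\bot\}$, the automaton makes the parser's move and enters a state $q$ with $(p,b,\gamma,q)\in\Delta$.

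A configuration lists the state, the remaining input, and the stack from the top down; $\run$ denotes a run. The language $L(\A)$ consists of the words $w$ with $(p,w,\bot)\run(q,\eps,\bot)$ for some $p\in I$ and $q\in F$. Such a language is a \emph{$\widehat\Sigma$-OPL}.
\end{definition}

\begin{remark}
In~\cite{HKMS23}, transitions are written on whole stacks; as always for pushdown automata, and as in the proofs there, only the top is consulted. The OPAs of~\cite{LMPP15} are more restricted: pushes and shifts see only the state and the next letter, and pops see only the current and saved states. The automaton that we construct obeys these restrictions, so our proof covers both conventions.
\end{remark}

The \emph{base} of a run is the cell on top when the run starts. A run \emph{spares} a cell if it neither shifts nor pops it. A run \emph{reads} $w$ if it consumes $w$ and stops immediately, so it never consults the input after $w$. An \emph{excursion on $w$} is a run that consumes exactly $w$, spares its base, and ends with its base on top. The next lemma expresses the notions of Subsection~2.1 in these terms.

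\begin{lemma}\label{lem:parser}
Start the parser on input $wv$, with $a\in\Sigma_\eps$ in the top cell.
\begin{enumerate}
\item[(1)] It makes an excursion on $w$ iff $w$ fits between $a$ and $v^\first$.
\item[(2)] For $a\ne\eps$, it reads $w$ without popping its base iff $aw\in\Sle$.
\item[(3)] If $w\in\Sge$ is nonempty and the parser spares its base while reading $w$, then exactly one cell lies above the base once $w$ has been read.
\end{enumerate}
\end{lemma}

When started on the stack $\bot$, the parser spares $\bot$, consumes its whole input, and halts with $\bot$ on top. Hence, by~(1), \emph{every word fits between $\eps$ and $\eps$}.

\section{The Congruence Theorem for Operator Precedence Languages}

We now recall the relation of~\cite{HKMS23}. Call a pair of words $(u_0,v_0)$ \emph{admissible} for $x$ if $u_0x^\first\in\Sge$ and $x^\last v_0\in\Sle$.

\begin{definition}[syntactic congruence]
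Let $L\subseteq\Sigma^*$. We write $x\equiv_L y$ if $x^\first=y^\first$, $x^\last=y^\last$, and the following hold for all words $u,v$ and all pairs $(u_0,v_0)$ admissible for $x$:
\begin{enumerate}
\item[(C)] $\chain{u}{u_0xv_0}{v}$ iff $\chain{u}{u_0yv_0}{v}$;
\item[(M)] if $\chain{u}{u_0xv_0}{v}$, then $uu_0xv_0v\in L$ iff $uu_0yv_0v\in L$.
\end{enumerate}
Omitting (M) gives the \emph{chain equivalence} $\approx$.
\end{definition}

Admissibility depends only on the first and last letters of $x$, so both relations are equivalences. The empty word is alone in its class.

\begin{example}\label{ex:ab}
Let $\mathtt a\lessdot\mathtt a$, $\mathtt a\doteq\mathtt b$, $\mathtt b\gtrdot\mathtt a$, and $\mathtt b\gtrdot\mathtt b$. The pair $(u_0,v_0)=(\mathtt a,\mathtt b)$ is admissible for $x=\mathtt{ba}^k$, where $k\ge1$. On $u_0xv_0$ the parser makes the moves
\[
\text{push, shift}\quad\big|\quad\text{pop, push}^k\quad\big|\quad\text{shift, pop}\quad\big|\quad\text{pop}^{k-1}.
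\]
The factor $x$ shares one cell with $u_0$ and another with $v_0$, and it can leave any number of cells on the stack. Yet the first and third groups of moves do not depend on $k$.
\end{example}

Our goal is the following theorem. Its two implications are Corollaries~\ref{cor:finite} and~\ref{cor:opl}.

\begin{theorem}[Henzinger, Kebis, Mazzocchi, and Sara\c{c}~\cite{HKMS23}]\label{thm:main}
For every $L\subseteq\Sigma^*$, the index of $\equiv_L$ is finite if and only if $L$ is a $\widehat\Sigma$-OPL.
\end{theorem}

\subsection{From Automata to Finite Index}

Let $\A$ be an OPA, possibly nondeterministic. We add to it a fresh \emph{idle} state $s$, neither initial nor final, together with all transitions $(s,b,\gamma,s)$. This leaves $L(\A)$ unchanged, and from $s$ the automaton can follow every run of the parser.

The summary of a word describes the second and fourth groups of moves in Example~\ref{ex:ab}, and forgets the cells that are handed from one to the other. From now on we omit the part of the stack below a spared cell, since it is never consulted.

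\begin{definition}[summary]
Let $x=cx'$ with $c\in\Sigma$. The \emph{summary} $S(x)$ is the set of tuples
\[
(\beta,b,\gamma,\delta,p_1,p_2,p_3,p_4)\in(\Gamma\cup\{\bot\})\times\Sigma_\eps\times\Gamma^2\times Q^4
\]
for which there are $\theta\in\Gamma^*$ and two runs
\[
(p_1,x',\gamma\beta)\run(p_2,\eps,\delta\theta\beta)
\qquad\text{and}\qquad
(p_3,b,\theta\beta)\run(p_4,b,\beta),
\]
such that both spare $\beta$ and the first one reads $x'$.
\end{definition}

\begin{lemma}\label{lem:exchange}
If nonempty words $x,y$ satisfy $x^\first=y^\first$, $x^\last=y^\last$, and $S(x)=S(y)$, then $x\equiv_{L(\A)}y$.
\end{lemma}

With $n$ states and $m$ letters, summaries are subsets of a fixed set of $O(m^4n^7)$ tuples. This gives the first implication, with a single-exponential bound.

\begin{corollary}\label{cor:finite}
If $L$ is accepted by an OPA with $n$ states over $m$ letters, then $\equiv_L$ has at most $2^{O(m^4n^7)}$ classes.
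\end{corollary}

\begin{remark}
The case $L=\emptyset$ shows that $\approx$ has finite index. The arXiv version of~\cite{HKMS23} deduces this from the claim that words with equal profiles are chain equivalent, which needs a repair. Over the alphabet of Example~\ref{ex:ab}, the words $\mathtt a$ and $\mathtt{aa}$ have the same profile as defined there, but $\chain{\eps}{\mathtt{ab}}{\mathtt a}$ holds and $\chain{\eps}{\mathtt{aab}}{\mathtt a}$ does not.
\end{remark}

\subsection{From Finite Index to Automata}

Suppose that $\equiv_L$ has finite index. Choose one word from each class, let $R$ be the finite set of chosen words, and let $r(x)\in R$ be the one equivalent to $x$. In particular, $r(\eps)=\eps$. The deterministic OPA $\A_L$ has the states $R\times R$, the initial state $(\eps,\eps)$, and the final states $(\eps,g)$ with $g\in R\cap L$. Its transitions are
\[
\begin{array}{ll}
(x,g)\mapsto(r(gc),\,\eps) & \text{on a push of the letter $c$,}\\[2pt]
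(x,g)\mapsto(r(xgc),\,\eps) & \text{on a shift of the letter $c$,}\\[2pt]
(x,g)\mapsto(z,\,r(xg)) & \text{on a pop of a cell with saved state $(z,h)$.}
\end{array}
\]
In terms of~\eqref{eq:chain}, the word $x$ stands in for a prefix $w_0a_1\cdots w_{i-1}a_i$, and $g$ stands in for the factor $w_i$ that follows it.

We do not need to show that these words are $\equiv_L$-equivalent to the factors they stand in for. The following weaker relation suffices. For $a,b\in\Sigma_\eps$, write $w\sim_{a,b}w'$ if both words fit between $a$ and $b$, and
\[
uwv\in L\iff uw'v\in L\qquad\text{for all $u,v$ with $u^\last=a$ and $v^\first=b$.}
\]
This relation is transitive. Taking $u_0=\eps$ and $v_0=t$ in conditions (C) and (M) for $y\equiv_L r(y)$ gives the rule
\begin{equation}\label{eq:rule}
\text{if $yt$ fits between $a$ and $b$, and $y^\last t\in\Sle$, then $yt\sim_{a,b}r(y)\,t$.}
\end{equation}
(For $y=\eps$ the rule is trivial.) It is all that the next lemma uses about $\equiv_L$.

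\begin{lemma}\label{lem:replace}
Let $w$ fit between $a$ and $b$, and let $z\in R$. Start $\A_L$ in state $(z,\eps)$, with $a$ in the top cell, on an input $wv$ with $v^\first=b$. Then it makes an excursion on $w$ that ends in a state $(z,w')$ with $w\sim_{a,b}w'$.
\end{lemma}

Every word $w$ fits between $\eps$ and $\eps$. So the run of $\A_L$ on $w$ ends in a state $(\eps,w')$ with $w\sim_{\eps,\eps}w'$. This state is final iff $w'\in L$, which holds iff $w\in L$. We obtain the second implication, and with it Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:opl}
If $\equiv_L$ has finite index $k$, then $L$ is accepted by a deterministic OPA over $\widehat\Sigma$ with $k^2$ states.
\end{corollary}

\section{Conclusion}

The characterization of OPLs by their syntactic congruence follows from one exchange of pieces of runs and one induction on chains. Determinization of OPAs is a consequence of the proof, obtained by composing Corollaries~\ref{cor:finite} and~\ref{cor:opl}. Since rule~\eqref{eq:rule} uses only contexts with $u_0=\eps$, the theorem also holds for the coarser equivalence that tests only those contexts.

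We have not optimized the exponent in Corollary~\ref{cor:finite}, and it would be interesting to know how large the index can be. Another question is how well summaries, ordered by inclusion, would serve in the antichain algorithm of~\cite{HKMS23}.

\appendix
\section{Proofs of the Lemmas}

\subsection*{Lemma~\ref{lem:parser}}

\paragraph{Statement.}
Start the parser on input $wv$, with $a\in\Sigma_\eps$ in the top cell.
(1)~It makes an excursion on $w$ iff $w$ fits between $a$ and $v^\first$.
(2)~For $a\ne\eps$, it reads $w$ without popping its base iff $aw\in\Sle$.
(3)~If $w\in\Sge$ is nonempty and the parser spares its base while reading $w$, then exactly one cell lies above the base once $w$ has been read.

\begin{proof}
(1) We use induction on $|w|$. For $w=\eps$ both sides hold, so let $w\ne\eps$. If $w$ has the form~\eqref{eq:chain} with $b=v^\first$, the parser makes an excursion on $w_0$, pushes $a_1$, makes an excursion on $w_1$, shifts $a_2$, and so on. After the excursion on $w_n$ it pops $a_n$, which completes an excursion on $w$.

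Conversely, an excursion on $w$ ends by popping a cell that lies directly on the base. Let $a_1,\dots,a_n$ be the letters that this cell has held. Its push, its shifts, and its pop show that $a\lessdot a_1\doteq\cdots\doteq a_n\gtrdot v^\first$. These moves cut the rest of the run into excursions on shorter words $w_0,\dots,w_n$, and the induction hypothesis yields~\eqref{eq:chain}.

\smallskip
For (2) and (3), consider a deletion $xyz\mapsto xz$ in $aw$ or in $w$, respectively. When the parser arrives at $y$, its top cell holds $x^\last$. By~(1) it makes an excursion on $y$, which spares all existing cells and restores the stack. Deleting $y$ removes this excursion and changes no other move. Since $x$ and $z$ are nonempty, the first and last letters survive. We may therefore assume that $aw$, respectively $w$, is collapsed.

\smallskip
(2) Write $aw=c_0\cdots c_k$. If there is no $i$ with $c_i\gtrdot c_{i+1}$, the parser reads $w$ without any pop. Otherwise take the least such $i$. There is no $j<i$ with $c_j\lessdot c_{j+1}$, since for the largest such $j$ we could delete $c_{j+1}\cdots c_i$. So $c_1,\dots,c_i$ are all shifted into the base, which is popped before $c_{i+1}$ is consumed.

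\smallskip
(3) The base is spared, so the first letter of $w$ is pushed onto it. No two consecutive letters of $w$ are related by $\lessdot$. Hence each later letter is either shifted into the single cell above the base, or pops that cell and is then pushed onto the base.
\end{proof}

\subsection*{Lemma~\ref{lem:exchange}}

\paragraph{Statement.}
If nonempty words $x,y$ satisfy $x^\first=y^\first$, $x^\last=y^\last$, and $S(x)=S(y)$, then $x\equiv_{L(\A)}y$.

\begin{proof}
Write $x=cx'$ and $y=cy'$, and let $(u_0,v_0)$ be admissible for $x$, hence for $y$. We claim that every excursion of $\A$ on $u_0xv_0$ can be exchanged for one on $u_0yv_0$ with the same first state $p_0$, last state $p_4$, base $\beta$, and leftover input $v$.

Erasing the states from a run of $\A$ gives a run of the parser, so Lemma~\ref{lem:parser} applies. We cut the excursion into four pieces:
\begin{align*}
(p_0,\,u_0cx'v_0v,\,\beta)
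&\xrightarrow{\ \rho_1\ }(p_1,\,x'v_0v,\,\gamma\beta)
 \xrightarrow{\ \rho_2\ }(p_2,\,v_0v,\,\delta\theta\beta)\\
&\xrightarrow{\ \rho_3\ }(p_3,\,v,\,\theta\beta)
 \xrightarrow{\ \rho_4\ }(p_4,\,v,\,\beta).
\end{align*}
\begin{itemize}
\item $\rho_1$ reads $u_0c$. Since $u_0c\in\Sge$, it leaves a single cell $\gamma$ above $\beta$, by Lemma~\ref{lem:parser}(3).
\item $\rho_2$ reads $x'$. The top cell $\delta$ has then just received $x^\last$, so it lies above the spared cell $\beta$.
\item $\rho_3$ ends with the move that pops this top cell. Such a move exists because the excursion returns to $\beta$. Since $x^\last v_0\in\Sle$, it comes after all of $v_0$ is consumed, by Lemma~\ref{lem:parser}(2).
\item $\rho_4$ is the remainder. It consumes nothing, so it consults only $v^\first$ in the input.
\end{itemize}
The pieces $\rho_2$ and $\rho_4$ show that $(\beta,v^\first,\gamma,\delta,p_1,p_2,p_3,p_4)$ lies in $S(x)=S(y)$. Let $\theta'$, $\rho_2'$, and $\rho_4'$ be its witnesses for $y$. The piece $\rho_1$ consults no input beyond $c$, and $\rho_2'$ none beyond $y'$. The piece $\rho_3$ consults no cell of $\theta\beta$, so it can be replayed on top of $\theta'\beta$. Thus $\rho_1\rho_2'\rho_3\rho_4'$ is the claimed excursion on $u_0yv_0$.

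Now suppose that $\chain{u}{u_0xv_0}{v}$. By Lemma~\ref{lem:parser}(1), $\A$ has an excursion on $u_0xv_0$ from the idle state, with $u^\last$ in the base and leftover input $v$. Exchanging it and applying Lemma~\ref{lem:parser}(1) again gives $\chain{u}{u_0yv_0}{v}$.

Next, consider an accepting run on $uu_0xv_0v$. Once it has read $u$, its top cell holds $u^\last$, so by Lemma~\ref{lem:parser}(1) it continues with an excursion on $u_0xv_0$. Exchanging this excursion gives an accepting run on $uu_0yv_0v$. By the symmetry between $x$ and $y$, both (C) and (M) hold.
\end{proof}

\subsection*{Lemma~\ref{lem:replace}}

\paragraph{Statement.}
Let $w$ fit between $a$ and $b$, and let $z\in R$. Start $\A_L$ in state $(z,\eps)$, with $a$ in the top cell, on an input $wv$ with $v^\first=b$. Then it makes an excursion on $w$ that ends in a state $(z,w')$ with $w\sim_{a,b}w'$.

\begin{proof}
We use induction on $|w|$. If $w=\eps$, take the empty run and $w'=\eps$. Otherwise write $w=w_0a_1w_1\cdots a_nw_n$ as in~\eqref{eq:chain}. By the induction hypothesis for the $w_i$, the automaton makes the excursion
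\[
(z,\eps)\xrightarrow{w_0}(z,w_0')
\xrightarrow{\text{push }a_1}(x_1,\eps)
\xrightarrow{w_1}(x_1,w_1')
\xrightarrow{\text{shift }a_2}\cdots
\xrightarrow{w_n}(x_n,w_n')
\xrightarrow{\text{pop}}(z,w'),
\]
where $w_i\sim_{a_i,a_{i+1}}w_i'$ for $0\le i\le n$. By the definition of the transitions,
\[
x_i=r(y_i),\qquad y_1=w_0'a_1,\qquad y_{i+1}=x_iw_i'a_{i+1},\qquad w'=r(x_nw_n').
\]
For $1\le i\le n$, put $t_i=w_i'a_{i+1}w_{i+1}'\cdots a_nw_n'$, and write $\sim$ for $\sim_{a,b}$.

First replace the factors $w_i$ of $w$ by the $w_i'$, one at a time. Each step preserves the form~\eqref{eq:chain}. It also preserves membership in $L$ in every context with boundaries $a$ and $b$, because there $w_i$ stands between $a_i$ and $a_{i+1}$. Hence $w\sim y_1t_1$.

Next, start the parser on $t_iv$ with $a_i$ on top. By Lemma~\ref{lem:parser}(1), it alternates excursions on $w_i',\dots,w_n'$ with shifts of $a_{i+1},\dots,a_n$, so it reads $t_i$ without popping its base. By Lemma~\ref{lem:parser}(2), we get $y_i^\last t_i=a_it_i\in\Sle$. We can therefore apply rule~\eqref{eq:rule} to $y_1,\dots,y_n$ in turn, and once more with $t=\eps$:
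\[
w\sim y_1t_1\sim x_1t_1=y_2t_2\sim x_2t_2=\cdots\sim x_nt_n=x_nw_n'\sim r(x_nw_n')=w'.\qedhere
\]
\end{proof}

\end{document}
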